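# Exact orders of stochastic Lipschitz coefficients for high dimensional losses with multiple or hidden linear covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a sum of $N$ independent smooth losses on an $\ell_1$ ball of $\mathbb R^p$, each depending on $k$ linear combinations of the parameter. The worst case orders of its local and global stochastic Lipschitz coefficients are determined up to universal constants, for all $N$, $p$, $k$ and all radii. Each coefficient stops growing with $k$ beyond an explicit threshold, so the results also cover hidden covariates and losses with no linear structure. For such losses the global coefficient exceeds the usual order $\sqrt{N\ln p}$ by the square root of a logarithm. We also find the orders for Hölder continuous gradients in high dimension.

## 1 Introduction

The tuning parameter of a Lasso estimator has to dominate the random fluctuation of the loss. Let $f_1,\dots,f_N$ be independent random functions on $\mathbb R^p$. Fix $\theta\in\mathbb R^p$, let $D=\{u:\|u-\theta\|_1\le R\}$, and put
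$$X(u)=\sum_{i\le N}\big\{f_i(u)-f_i(\theta)-\mathsf E[f_i(u)-f_i(\theta)]\big\}.$$
The local and global stochastic Lipschitz coefficients are
$$\Lambda_\theta=\sup_{u\in D\setminus\{\theta\}}\frac{|X(u)|}{\|u-\theta\|_1},\qquad \Lambda=\sup_{u\ne v\in D}\frac{|X(u)-X(v)|}{\|u-v\|_1}.$$

Chi [4, Theorems 3.1 and 3.2] bounded both for smooth losses $\gamma_i(Z_iu,Y_i)$, where $Z_i$ is a $k\times p$ matrix. His bounds have order $\sqrt{N\ln p}$, are linear in $R$, and contain factors of order $3^k$ and $9^k$ respectively. For hidden covariates he obtained a local bound that is quadratic in $R$.

Later work has mostly relied on contraction. Van de Geer [14] treated the local problem without smoothness, with a constant exponential in $k$. Her bound for losses without linear structure requires $p\le N$. Maurer's inequality [10] makes the dependence on $k$ polynomial, and vector contraction was applied to gradients in [7]. The inequality of Foster and Rakhlin [6] costs $\sqrt k$ times logarithmic factors. For nonsmooth losses without structure, Feldman [5] showed that a polynomial dependence on $p$ is unavoidable.

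We find the exact orders. Suppose the first and second partial derivatives of the $f_i$ are bounded by $a$ and $b$, and let $\rho=bR/a$. In the typical range $p\ge N^2\ge4$, $1\le\rho\le\sqrt{N/\ln p}$, the results are as follows, in units of $a\sqrt{N\ln p}$.

| | Bound obtainable from [10] | Exact worst case order |
|---|---|---|
| $\mathsf E\Lambda_\theta$ | $\sqrt k$ | $\sqrt{\min(k,\rho)}$ |
| $\mathsf E\Lambda$ | $\rho\sqrt k$ | $\rho\sqrt{\min\big(k,\ \ln\frac{eN}{\rho^2\ln p}\big)}$ |

The global coefficient is the harder of the two. It is a borderline case for chaining, in which adding the scales one at a time costs a full logarithm. We show that all the scales share a single budget of information, which reduces the cost to a square root. A multiscale example shows that this cost is necessary.

Section 2 gives three bounds on Rademacher complexity. Section 3 states and proves the main theorems. Section 4 treats hidden covariates and the Lasso. Auxiliary lemmas are proved in the Appendix.

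### 1.1 Notation

Let $\mathbb B$ be the unit $\ell_1$ ball of $\mathbb R^p$, and $\mathcal E=\{\pm\mathbf e_h:h\le p\}$ its set of vertices. The vector $\varepsilon=(\varepsilon_i)$ consists of independent Rademacher variables. The letter $C$ and the symbols $\lesssim$, $\asymp$ involve only universal constants. For $x>0$ put
$$H(x)=\ln\binom{p+\lceil x\rceil}{p}.$$
For integers $n\ge1$ we have $H(n)=\sum_{l\le n}\ln(1+p/l)$. Thus $H(n)/n$ is nonincreasing, and it lies between $\ln(1+p/n)$ and $1+\ln(1+p/n)$. Also
$$H(n)\asymp n\ln(ep/n)\quad(n\le p),\qquad H(n)\asymp p\ln(en/p)\quad(n\ge p).\tag{1}$$
There are at most $e^{2H(n)}$ multisets of $n$ elements of $\mathcal E$, and at most $e^{2H(n)}$ points in $\mathbb B\cap n^{-1}\mathbb Z^p$. To see this, count positive and negative parts separately.

## 2 Bounds on Rademacher complexity

Throughout this section, $m\ge 1$ is an integer and $\Phi:\mathbb R^p\to\mathbb R^N$ is continuous, with $\|\Phi\|_2\le A$ on $\mathbb B$. Put
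$$\mathfrak R(\Phi)=\mathsf E\sup_{u\in\mathbb B}|\langle\varepsilon,\Phi(u)\rangle|.$$
Write $\bar V_n$ for the average of $V_1,\dots,V_n$. The first result is the main tool.

**Theorem 2.1.** *Let $0<\beta\le1/2$. Suppose that for every i.i.d. sequence $V_l$ in $\mathcal E$ and every $n$,*
$$\mathsf E\|\Phi(\bar V_n)-\Phi(\mathsf EV_1)\|_2^2\le B^2n^{-2\beta}.\tag{2}$$
*If $\beta=1/2$, then*
$$\mathfrak R(\Phi)\lesssim\big(A+B\sqrt{L_m/m}\big)\sqrt{H(m)},\qquad L_m=\ln\Big(e+\frac N{H(m)}\wedge\frac pm\Big).$$
*If $\beta<1/2$ and $N\ge H(1)$, then $\mathfrak R(\Phi)\le C_\beta(A+B)\sqrt N\,(H(1)/N)^\beta$.*

Call $\Phi$ *$(B,\alpha)$-smooth* if it is $C^1$ and $\|\partial_h\Phi(u)-\partial_h\Phi(v)\|_2\le B\|u-v\|_1^\alpha$ for all $h,u,v$.

**Proposition 2.2.** *If $\Phi$ is $(B,\alpha)$-smooth with $1/2<\alpha\le1$, then $\mathfrak R(\Phi)\le C_\alpha(A+Bm^{-\alpha})\sqrt{H(m)}$.*

Call $\Phi$ *$\tau$-dominated* if there are matrices $T_i$ such that, for all $i,u,v$,
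$$|\Phi_i(u)-\Phi_i(v)|\le\|T_i(u-v)\|_2,\qquad \max_h\sum_i\|T_i\mathbf e_h\|_2^2\le\tau^2.$$
This implies $\|\Phi(u)-\Phi(v)\|_2\le\tau\|u-v\|_1$.

**Proposition 2.3.** *If $\Phi$ is $\tau$-dominated, then $\mathfrak R(\Phi)\lesssim(A+\tau/\sqrt m)\sqrt{H(m)}$.*

Several ingredients are borrowed. Sampling vertices is Maurey's method [12]. González, Guzmán and Paquette [8] proved bias bounds for sampled smooth functions and their gradients, and Lemmas 2.4 and 3.5 below adapt their arguments. They also use the telescoping over doubled sample sizes of [2], which underlies Proposition 2.2. Chaining with mutual information appears in [1], and couplings by posterior resampling appear in [11, 15]. Saving the square root of a logarithm by Cauchy–Schwarz across scales is familiar from Talagrand's ellipsoid theorem [13].

### 2.1 Proofs

We use two known facts. First, if $W=\sup_{t\in T}\langle\varepsilon,t\rangle$ and $\|t\|_2\le\sigma$ on $T$, then
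$$\mathsf Ee^{\lambda(W-\mathsf EW)}\le e^{2\lambda^2\sigma^2},\qquad\lambda\ge0;\tag{3}$$
see [3, Theorem 6.7 and its proof]. Hence any $M$ such suprema satisfy
$$\mathsf E\max_lW_l\le\max_l\mathsf EW_l+C\sigma\sqrt{\ln M}.\tag{4}$$
In particular, the absolute value in $\mathfrak R(\Phi)$ costs at most $CA$, and we omit it in this subsection.

Second, Maurer's inequality [10, Theorem 3] states that if $|\psi_i(u)-\psi_i(v)|\le\|\phi_i(u)-\phi_i(v)\|_2$ on a countable index set, then
$$\mathsf E\sup_u\sum_i\varepsilon_i\psi_i(u)\le\sqrt2\,\mathsf E\sup_u\sum_{i,j}\varepsilon_{ij}\phi_{ij}(u).\tag{5}$$
By continuity, all our suprema can be taken over countable sets.

**Lemma 2.4.** *Let $\Phi$ be $(B,\alpha)$-smooth, with $0<\alpha\le1$.*

*(a) If $W_1,\dots,W_n$ are independent and centered, with $\|W_l\|_1\le\delta$, then $\|\mathsf E\Phi(u+\sum_lW_l)-\Phi(u)\|_2\le nB\delta^{1+\alpha}$.*

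*(b) If $\|\partial_h\Phi\|_2\le A'$ on $\mathbb B$ for all $h$, then the left side of (2) is at most $(2A'n^{-1/2}+4Bn^{-\alpha})^2$.*

*Proof of Theorem 2.1.* Let $I(\cdot\,;\cdot)$ denote mutual information, and let $W$ be a random vector with finitely many values. The variable $\lambda\langle\varepsilon,W\rangle-\lambda^2\|W\|_2^2/2$ has exponential moment at most 1 under the product of the marginal laws. By the Donsker–Varadhan inequality, its mean under the joint law is at most $I(\varepsilon;W)$. Optimizing $\lambda$ gives
$$\mathsf E\langle\varepsilon,W\rangle\le\sqrt{2I(\varepsilon;W)\,\mathsf E\|W\|_2^2}.\tag{6}$$
If $W$ and $W'$ are conditionally independent given $\varepsilon$, expanding in entropies gives
$$I(\varepsilon;W,W')=I(\varepsilon;W)+I(\varepsilon;W')-I(W;W').\tag{7}$$

Let $U=U(\varepsilon)$ maximize $\langle\varepsilon,\Phi(u)\rangle$ over $\mathbb B$. Given $\varepsilon$, draw $V_1,V_2,\dots$ independently from a law on $\mathcal E$ with mean $U$. Define
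$$I_n=I(\varepsilon;V_1,\dots,V_n),\qquad J_n=I(V_1,\dots,V_n;\,V_{n+1},\dots,V_{2n}).$$
The multiset of draws is sufficient for $\varepsilon$, so $I_n\le2H(n)$. By (7), $J_n=2I_n-I_{2n}\le I_n$. With $n_j=2^jm$, the following sum therefore telescopes:
$$\sum_{j\ge0}\frac{J_{n_j}}{n_j}=2\sum_{j\ge0}\Big(\frac{I_{n_j}}{n_j}-\frac{I_{n_{j+1}}}{n_{j+1}}\Big)\le\frac{4H(m)}m.\tag{8}$$

We next approximate $U$ using information $J_{n_j}$ rather than $I_{n_j}$. Form a Markov chain $\varepsilon\to\mathbf V\to\varepsilon'\to\mathbf V'$. Here $\mathbf V$ is a batch of $n_j$ draws given $\varepsilon$, then $\varepsilon'$ is drawn from the conditional law of $\varepsilon$ given $\mathbf V$, and $\mathbf V'$ is a fresh batch given $\varepsilon'$. Let $U_j$ be the average of $\mathbf V'$.

The pairs $(\varepsilon,\mathbf V)$, $(\varepsilon',\mathbf V)$ and $(\varepsilon',\mathbf V')$ have the same law, and $I(\mathbf V;\mathbf V')=J_{n_j}$. Three applications of (2), and the data processing inequality, give
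$$\big(\mathsf E\|\Phi(U_j)-\Phi(U)\|_2^2\big)^{1/2}\le3Bn_j^{-\beta},\qquad I(\varepsilon;U_j)\le J_{n_j}.$$
Take the $U_j$ conditionally independent given $\varepsilon$. Then $I(\varepsilon;U_j,U_{j+1})\le J_{n_j}+J_{n_{j+1}}$ by (7). For $\ell\ge0$ write
$$\Phi(U)=\Phi(U_0)+\sum_{j<\ell}[\Phi(U_{j+1})-\Phi(U_j)]+[\Phi(U)-\Phi(U_\ell)].$$
Apply Cauchy–Schwarz to the last term and (6) to the others. This yields
$$\mathfrak R(\Phi)\lesssim A\sqrt{H(m)}+B\sum_{j=0}^\ell n_j^{-\beta}\sqrt{J_{n_j}}+B\sqrt N\,n_\ell^{-\beta}.\tag{9}$$

Let $\beta=1/2$. By (8), the sum in (9) is at most $2\sqrt{(\ell+1)H(m)/m}$. Taking the least $\ell\ge0$ with $2^\ell\ge N/H(m)$ proves the claim with $\ln(e+N/H(m))$ in place of $L_m$.

Alternatively, let $\ell\to\infty$ and split the sum at the least $j_0$ with $n_{j_0}\ge p$. Bound the first part by (8). By (1), the second part is at most
$$\sum_{j\ge j_0}\sqrt{2H(n_j)/n_j}\lesssim\sqrt{H(n_{j_0})/n_{j_0}}\le\sqrt{H(m)/m}.$$
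This proves the claim with $\ln(e+p/m)$ in place of $L_m$.

For $\beta<1/2$, use (9) with $m=1$, the bound $J_n\le2nH(1)$, and the least $\ell$ with $2^\ell\ge N/H(1)$. ∎

*Proof of Proposition 2.2.* For $v\in\mathcal E^{2n}$ with average $\bar v$, let
$$\Delta_n(v)=\Phi(\bar v)-\mathsf E_S\,\Phi\Big(\frac1n\sum_{l\in S}v_l\Big),$$
where $S$ is a uniform $n$-subset of $\{1,\dots,2n\}$. This depends only on the multiset of the $v_l$.

Generate $S$ by pairing the indices at random and choosing one from each pair by a fair coin. Given the pairing, the average over $S$ is $\bar v$ plus $n$ independent centered vectors of $\ell_1$ norm at most $1/n$. So $\|\Delta_n(v)\|_2\le Bn^{-\alpha}$ by Lemma 2.4(a).

Any $u\in\mathbb B$ is the mean of i.i.d. $V_l\in\mathcal E$. With $n_j=2^jm$,
$$\Phi(u)=\mathsf E\Phi(\bar V_m)+\sum_{j\ge0}\mathsf E\Delta_{n_j}(V_1,\dots,V_{2n_j}).$$
Each term lies in the convex hull of a finite set that does not depend on $u$. By (4),
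$$\mathfrak R(\Phi)\lesssim A\sqrt{H(m)}+B\sum_{j\ge0}n_j^{-\alpha}\sqrt{H(2n_j)}.$$
Since $H(2n_j)\le2^{j+1}H(m)$ and $\alpha>1/2$, the claim follows. ∎

*Proof of Proposition 2.3.* Round each coordinate of $u\in\mathbb B$ toward zero to a multiple of $1/m$. This splits $\mathbb B$ into at most $e^{2H(m)}$ cells. The rounding error $w$ satisfies $\|w\|_1\le1$ and $\|w\|_\infty\le1/m$.

By (5), the expected supremum over one cell is at most $\sqrt2\,\mathsf E\sup_w\langle\xi,w\rangle$, where each $\xi_h$ is a Rademacher sum of variance at most $\tau^2$. For $t\ge0$,
$$\mathsf E\sup_w\langle\xi,w\rangle\le t+\frac1m\sum_h\mathsf E(|\xi_h|-t)^+\le t+\frac{C\tau p}me^{-t^2/2\tau^2}.$$
For $t=\tau\sqrt{2\ln^+(p/m)}$, this is $\lesssim\tau\sqrt{H(m)/m}$ by (1). Now apply (4) to the cells. ∎

## 3 Stochastic Lipschitz conditions

Let $1\le k\le p$ and $a,b,R>0$, and put $\rho=bR/a$.

**Assumption 1.** The $f_i$ are independent random $C^1$ functions. Each $f_i(u)$ depends on $u$ only through $Z_iu$, for a possibly random $k\times p$ matrix $Z_i$. Almost surely, for all $i,h,u,v$,
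$$|\partial_hf_i(u)|\le a,\qquad|\partial_hf_i(u)-\partial_hf_i(v)|\le b\|u-v\|_1.$$

For $k=p$ no linear structure is imposed. Below, $\sup$ is taken over all losses satisfying Assumption 1 with the given $N,p,k,a,b$.

**Theorem 3.1 (Local coefficient).** *Let $K_\theta=H(k\wedge\rho)+\ln\ln(e+\rho)$. Then*
$$\sup\mathsf E\Lambda_\theta\asymp a\min\{N,\sqrt{NK_\theta}\}.$$
*Under Assumption 1, for $q\in(0,1)$, we have $\Lambda_\theta\lesssim a\sqrt{N(K_\theta+\ln(1/q))}$ with probability at least $1-q$.*

**Theorem 3.2 (Global coefficient).** *Let*
$$K=H(\rho^2)\big[1+(1\wedge\rho^2)(k\wedge L)\big],\qquad L=\ln\Big(e+\frac N{H(\rho^2)}\wedge\frac p{\lceil\rho^2\rceil}\Big).$$
*Then*
$$\sup\mathsf E\Lambda\asymp a\min\{N,\sqrt{NK}\}.$$
*Under Assumption 1, for $q\in(0,1)$, we have $\Lambda\lesssim a\sqrt{N(K+\ln(1/q))}$ with probability at least $1-q$.*

In the parameters of [4], the proofs give the following.

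**Corollary 3.3.** *Let $f_i(u)=\gamma_i(Z_iu,Y_i)$, with $Y_i$ independent and $Z_i$ fixed. Suppose each $\partial_j\gamma_i(\cdot,y)$ is bounded by $F_1$ and is $F_2$-Lipschitz for the $\ell_\infty$ norm. Put*
$$M_Z=\max_{i,j,h}|Z_{ijh}|,\qquad V=\max_h\sum_{i,j}Z_{ijh}^2,\qquad\rho=F_2M_ZR/F_1.$$
*Then each of the following holds with probability at least $1-q$:*
$$\Lambda_\theta\lesssim F_1\sqrt{kV[\ln(2p/q)+\ln\ln(e+\rho)]},\qquad\Lambda\lesssim F_1\sqrt{kV[H(\rho^2)+\ln(1/q)]}.$$

The corresponding bounds in [4] contain the term $F_1\sqrt{kV\ln(2p)}$ multiplied by $k3^k\rho$ and $k9^k\rho$. The parameters $F_1$ and $V$ can themselves overstate the role of $k$. For example, the multinomial logistic loss has $a=2M_Z$ and $b=M_Z^2$ for every $k$. Theorems 3.1 and 3.2 then give bounds that are uniform in the number of classes.

The last result shows how much smoothness is needed. Put $\nu=N/\ln(2p)$ and
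$$\Psi(\beta)=\sqrt{N\ln(2p)}\times\begin{cases}1,&\beta>1/2,\\ \sqrt{\ln(e\nu)},&\beta=1/2,\\ \nu^{1/2-\beta},&\beta<1/2.\end{cases}$$

**Theorem 3.4 (Hölder gradients).** *Let $0<\alpha\le1$, and replace $\|u-v\|_1$ by $\|u-v\|_1^\alpha$ in Assumption 1. Let $a=b=R=1$, $k=p\ge N^2$ and $\nu\ge1$. Then, up to constants depending only on $\alpha$, $\sup\mathsf E\Lambda_\theta$ has order $\Psi(\alpha)$, and $\sup\mathsf E\Lambda$ has order $\Psi(\alpha^2/(1+\alpha))$.*

### 3.1 Preliminaries

Replacing $f_i(u)$ by $f_i(\theta+Ru)/R$, we assume $\theta=0$ and $R=1$. Let $f=(f_1,\dots,f_N)$, $A=a\sqrt N$ and $B=\rho A$. Apart from the trivial bound $\Lambda_\theta\le\Lambda\le2aN$, the upper bounds use only the following properties, valid for all $h$:
$$\begin{gathered}\|\partial_hf\|_2\le A,\qquad f\text{ is }(B,1)\text{-smooth},\\ f\text{ is }A\sqrt k\text{-dominated},\qquad\partial_hf\text{ is }B\sqrt k\text{-dominated}.\end{gathered}\tag{10}$$

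To verify the second line, give the range of $Z_i$ the norm $\|x\|=\min\{\|w\|_1:Z_iw=x\}$. As functions of $Z_iu$, the maps $f_i$ and $\partial_hf_i$ are Lipschitz for this norm, with constants $a$ and $\rho a$. John's theorem gives a Euclidean norm with $\|x\|\le|x|\le\sqrt k\|x\|$. Since $|Z_i\mathbf e_l|\le\sqrt k$ for all $l$, both domination statements follow.

Let $\Lambda^\varepsilon_\theta$ and $\Lambda^\varepsilon$ be the coefficients of $\langle\varepsilon,f(u)-f(0)\rangle$. Given $f$, they are suprema of Rademacher sums whose coefficient vectors have norm at most $A$. Suppose $\mathsf E_\varepsilon\Lambda^\varepsilon\le Q$ for almost every $f$. Symmetrization [9, Lemma 6.3] and (3) give $\mathsf E\Lambda\le2Q$ and
$$\mathsf Ee^{\lambda\Lambda}\le\mathsf Ee^{2\lambda\Lambda^\varepsilon}\le e^{2\lambda Q+8\lambda^2A^2}.$$
Hence $\Lambda\le2Q+CA\sqrt{\ln(1/q)}$ with probability at least $1-q$. The same holds for $\Lambda_\theta$. It therefore suffices to bound the symmetrized means for fixed $f$.

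**Lemma 3.5.** *If $f$ is $(B,\alpha)$-smooth, then each $\partial_hf$ satisfies (2) with constant $12B$ and $\beta=\alpha^2/(1+\alpha)$.*

For the lower bounds, call functions $\psi_1,\dots,\psi_M$ *$\delta$-shattered* on a set if, for each $\sigma\in\{\pm1\}^M$, some point $u$ of the set has $\sigma_t\psi_t(u)\ge\delta$ for all $t$. Keep $M\wedge N$ of these functions, split the observations into as many nearly equal groups, and let $t(i)$ be the group of $i$. Take $\sigma_t$ to be the sign of the sum of the $\varepsilon_i$ in group $t$. Khintchine's inequality gives
$$\mathsf E\sup_u\sum_i\varepsilon_i\psi_{t(i)}(u)\ge\frac\delta2\sqrt{N(M\wedge N)}.\tag{11}$$
If the signs of several families can be prescribed simultaneously, their contributions to (11) add.

**Lemma 3.6.** *Let $d_1,\dots,d_n$ be powers of 2 with $2^{n+6}\max_sd_s\le p$. Let $\mathbb S=\{u:\|u\|_1=1,\ u_p=0\}$. For $s\le n$ and $t\le d_s$ there exist:*

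*(a) vectors $x_{st}\in[-1,1]^p$ with last coordinate 1, such that every array with $|y_{st}|\le1/(3\sqrt{d_s})$ equals $(x_{st}^\top u)$ for some $u\in\mathbb S$;*

*(b) smooth functions $G_{st}$ that are jointly $1/5$-shattered on $\mathbb S$. Each depends on $32d_s$ linear forms, does not depend on $u_p$, and satisfies $G_{st}(0)=0$, $|\partial_hG_{st}|\le1$ and $|\partial_h\partial_lG_{st}|\le32d_s$.*

We refer to $s$ as a block of size $d_s$. For $p\ge128$ and $x\ge1$, let $d$ be the largest power of 2 not exceeding $x\wedge(p/128)$, and let $n=\lfloor\log_2(p/(64d))\rfloor$. Then the lemma applies to $n$ blocks of size $d$, and by (1),
$$nd\asymp H(x\wedge p).\tag{12}$$

### 3.2 Proof of the upper bounds

*Theorem 3.1.* For $r=1,\frac12,\frac14,\dots$, let
$$\Phi_r(w)=\frac{f(rw)-f(0)}r,\qquad W_r=\sup_{w\in\mathbb B}|\langle\varepsilon,\Phi_r(w)\rangle|.$$
Then $\Lambda_\theta^\varepsilon\le2\sup_rW_r$. The map $\Phi_r$ is bounded by $A$ on $\mathbb B$, is $(Br,1)$-smooth, and is $A\sqrt k$-dominated. Proposition 2.2 with $m=\lceil\rho\rceil$ and Proposition 2.3 with $m=k$ give $\mathsf EW_r\lesssim A\sqrt{H(k\wedge\rho)}$. At most $1+\log_2^+\rho$ of the radii exceed $1/\rho$. By (4), these contribute at most $CA\sqrt{K_\theta}$.

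For $r\le1/\rho$, put $\tilde\Phi_r(w)=\Phi_r(w)-\sum_hw_h\partial_hf(0)$. The subtracted term is the same for all $r$, and it contributes at most $CA\sqrt{H(1)}$. The map $\tilde\Phi_r$ is bounded by $Br$ on $\mathbb B$ and is $(Br,1)$-smooth. Proposition 2.2 with $m=1$ gives
$$\sum_{r\le1/\rho}\mathfrak R(\tilde\Phi_r)\lesssim\sum_{r\le1/\rho}Br\sqrt{H(1)}\lesssim A\sqrt{H(1)}.$$
Thus $\mathsf E_\varepsilon\Lambda_\theta^\varepsilon\lesssim A\sqrt{K_\theta}$.

*Theorem 3.2.* Since $\mathbb B$ is convex with dense interior,
$$\Lambda^\varepsilon=\max_h\sup_{u\in\mathbb B}|\langle\varepsilon,\partial_hf(u)\rangle|.$$
Let $m=\lceil\rho^2\rceil$, so that $B/\sqrt m\le A(1\wedge\rho)$. By Lemma 3.5, Theorem 2.1 applies to $\partial_hf$ with $\beta=1/2$. Proposition 2.3 applies as well. The better of the two bounds is
$$\mathfrak R(\partial_hf)\lesssim A\big[1+(1\wedge\rho)\sqrt{k\wedge L}\big]\sqrt{H(m)}\lesssim A\sqrt K.$$
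By (4), the maximum over $h$ adds at most $CA\sqrt{H(1)}$.

*Corollary 3.3.* Take $R=1$, $A=F_1\sqrt{kV}$ and $B=F_2M_Z\sqrt{kV}=\rho A$. The matrices $T_i=F_1\sqrt kZ_i$ show that $f$ is $A$-dominated.

After mollification, the Hessian of $\gamma_i$ is symmetric with absolute row sums at most $F_2$. Its spectral norm is then at most $F_2$, so $\nabla\gamma_i$ is $F_2$-Lipschitz in the Euclidean norm. Hence
$$|\partial_hf_i(u)-\partial_hf_i(v)|\le F_2M_Z\sqrt k\,\|Z_i(u-v)\|_2,$$
and $\partial_hf$ is $B$-dominated. Thus (10) holds with $k$ replaced by 1, and the two preceding proofs apply. ∎

### 3.3 Proof of the lower bounds

Normalize to $a=1$ and $b=\rho$. We take $f_i=\varepsilon_i\phi_i$ with $\phi_i$ deterministic. It is enough to meet the derivative bounds up to a universal factor, since we can divide by that factor. Fix a smooth $\chi:\mathbb R\to[0,1]$ with compact support in $(-1,1)$, equal to 1 on $[-\frac12,\frac12]$.

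*Step 1.* There are $\max(1,\lfloor\log_2p\rfloor)$ linear forms with coefficients $\pm1$ that are 1-shattered on $\mathcal E$. By (11), both worst case means are $\gtrsim\sqrt{N(H(1)\wedge N)}$.

*Step 2.* If $k\wedge\rho\ge32$ and $p\ge128$, use Lemma 3.6(b) and (12) with $x=(k\wedge\rho)/32$. This gives
$$\sup\mathsf E\Lambda_\theta\gtrsim\sqrt{N(H(k\wedge\rho)\wedge N)}.$$
In the other cases $H(k\wedge\rho)\lesssim H(1)$, and Step 1 gives the same bound.

*Step 3.* Suppose $\rho\ge16$, and let $n$ be the largest integer with $4^{2^n}\le\rho$. List $\{\pm1\}^n$ as $\sigma^j$, $0\le j<2^n$, and put
$$\psi_t(u)=u_1\sum_j\sigma_t^j\,\chi(2\cdot4^ju_1-2),\qquad t\le n.$$
The summands have disjoint supports, so $|\partial_1\psi_t|\lesssim1$ and $|\partial_1^2\psi_t|\lesssim\rho$. The ratios $\psi_t(u)/\|u\|_1$ are 1-shattered on the points $4^{-j}\mathbf e_1$, and $n\asymp\ln\ln(e+\rho)$. For $\rho<16$, this iterated logarithm is $\lesssim H(1)$. With (11) and Step 2, this proves Theorem 3.1.

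*Step 4.* We show that, already for $k=1$,
$$\sup\mathsf E\Lambda\gtrsim\sqrt{N(H(\rho^2)\wedge N)}.\tag{13}$$
By Step 1 we may assume $\rho>3$. For $p\ge128$, use Lemma 3.6(a) and (12) with $x=\rho^2/9$. We obtain $M\asymp H(\rho^2\wedge p)$ linear forms whose values can be prescribed freely in $[-\delta,\delta]$, where $\delta\ge\max\{1/\rho,\,1/(3\sqrt p)\}$. For $p<128$, the single form $u_p$ has these properties with $\delta=1/3$.

Let $\ell=\lfloor\log_2(2\rho\delta)\rfloor\ge1$, and choose $2^\ell$ points of $[-\delta,\delta]$ spaced $1/\rho$ apart. Choose $\gamma_1,\dots,\gamma_\ell$ whose derivatives are bounded by 1, are $2\rho$-Lipschitz, and take every pattern in $\{\pm1\}^\ell$ at these points. Each of our forms $x^\top u$ has $x_p=1$, so
$$\partial_p[\gamma_l(x^\top u)]=\gamma_l'(x^\top u).$$
These $M\ell$ derivatives are 1-shattered on $\mathbb B$. If $\rho^2>p$, then $\ell\gtrsim\ln(e\rho^2/p)$. So $M\ell\gtrsim H(\rho^2)$ in all cases, and (11) gives (13).

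*Step 5.* In view of (13), we may assume that $k\wedge L$ exceeds a large universal constant. Put
$$m=\lceil\rho^2\rceil,\qquad\kappa=\frac{H(m)}m,\qquad\ell=\Big\lfloor\frac{k\wedge L}{20}\Big\rfloor,\qquad n=\Big\lfloor\frac\kappa{10\ell}\Big\rfloor.$$
We have $L\le\kappa+1\le2\kappa$, so $n\ge1$. Let $d_1\in[m,2m)$ be a power of 2. For $1\le j\le\ell$, put $d_j=16^{j-1}d_1$ and $\delta_j=1/(3\sqrt{d_j})$. Since $p/m\ge e^{\kappa-1}-1$ and $N/H(m)\ge e^L-e$,
$$2^{n\ell+6}d_\ell\le128me^{\kappa/2}\le p,\qquad nd_\ell\le2H(m)e^{L/7}\le N.$$
Apply Lemma 3.6(a) with $n$ blocks of each size $d_j$. For each $j$, distribute the $nd_j$ forms of that level among the observations as in (11). Denote by $\xi_{ij}(u)$ the form given to observation $i$.

We need a function that combines all the levels without adding up their second derivatives. For $y=(y_0,\dots,y_\ell)$, let
$$F(y)=y_0\sum_{j=1}^\ell\delta_j\zeta_j(y),\qquad\zeta_j(y)=\operatorname{sign}(y_j)\,\chi\Big(\frac{y_0}{\delta_j}\Big)\prod_{l=1}^j\chi\Big(\frac{|y_l|-\delta_l}{2^{j-l-1}\delta_j}\Big).$$
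Since $2^{j-l-1}\delta_j\le\delta_l/2$, each $\zeta_j$ is smooth. The reciprocals of the denominators in $\zeta_j$ sum to at most $5/\delta_j$. Consequently
$$\sum_l|\partial_l\zeta_j|\lesssim\delta_j^{-1},\qquad\sum_{l,l'}|\partial_l\partial_{l'}\zeta_j|\lesssim\delta_j^{-2}.$$

Each denominator is at least halved when $j$ increases by one. Hence $\zeta_j$ is locally constant on the support of $\zeta_{j'}$ whenever $j'>j$. So at any point at most one $\zeta_j$ fails to be locally constant, and for that $j$ we have $|y_0|\le\delta_j$. It follows that
$$\sum_l|\partial_lF|\lesssim\delta_1\le1/\rho,\qquad\sum_{l,l'}|\partial_l\partial_{l'}F|\lesssim1.$$

Let $\phi_i(u)=\rho F(u_p,\xi_{i1}(u),\dots,\xi_{i\ell}(u))$. It depends on $\ell+1\le k$ linear forms and meets the derivative bounds up to a constant. If $u_p=0$ and $\xi_{ij}(u)=\pm\delta_j$ for all $j$, then
$$\partial_p\phi_i(u)=\rho\sum_j\xi_{ij}(u).$$
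By Lemma 3.6(a), the signs of all the distinct forms can be prescribed simultaneously. Adding (11) over the levels gives
$$\mathsf E\Lambda\gtrsim\rho\sum_{j=1}^\ell\delta_j\sqrt{Nnd_j}\asymp\rho\ell\sqrt{Nn}\asymp\sqrt{N\rho^2\kappa\,(k\wedge L)}.$$
Finally, $\rho^2\kappa\ge(1\wedge\rho^2)H(m)/2$. Together with (13), this proves Theorem 3.2. ∎

The examples in Steps 1, 3 and 4 have the form $\varepsilon_i\gamma_i(x_i^\top u)$ with $\|x_i\|_\infty\le1$. Taking $k$ identical rows $x_i^\top$ and the loss $\varepsilon_i\sum_j\gamma_i(t_j)$ multiplies both coefficients by $k$, while $V\le kN$. So the orders in Corollary 3.3, for fixed $q$, are attained in expectation whenever they are below the trivial order $kF_1M_ZN$.

### 3.4 Proof of Theorem 3.4

Here $A=B=\sqrt N$. The global upper bound follows from Lemma 3.5, Theorem 2.1 with $m=1$, and (4).

For the local upper bound, $\tilde\Phi_r$ is $(Br^\alpha,\alpha)$-smooth. On $\mathbb B$, it and its partial derivatives are bounded by $Br^\alpha$. Use Proposition 2.2 if $\alpha>1/2$. Otherwise use Lemma 2.4(b) and Theorem 2.1 with $\beta=\alpha$. In both cases $\mathfrak R(\tilde\Phi_r)\le C_\alpha r^\alpha\Psi(\alpha)$. Sum over dyadic $r\le1$ and add the linear term.

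For the lower bounds, Step 1 settles the case of bounded $\nu$, and the local case $\alpha>1/2$. Theorem 3.2 settles the global case $\alpha=1$. So let $\nu$, and hence $p$, be large. We use the fact that a function bounded by $c$ and $(c/t)$-Lipschitz has $\alpha$-Hölder constant at most $2ct^{-\alpha}$.

Apply Lemma 3.6(b) with $n=\lfloor\ln(2p)/10\rfloor$ blocks of size $d\in(\nu/2,\nu]$. This is allowed because $d\le\sqrt p$, and it gives $nd\asymp N$ functions $G$. The functions $d^{-\alpha}G$ are admissible up to a constant. By (11) they give $\mathsf E\Lambda_\theta\gtrsim Nd^{-\alpha}$, as required for $\alpha<1/2$.

For the global case $\alpha<1$, put $\tau=d^{-\alpha/(1+\alpha)}$ and use
$$\phi(u)=\tau^{1+\alpha}\sin(u_p/\tau)\sin G(u).$$
Here $\partial_p\phi$ is bounded by $\tau^\alpha$ and is $C\tau^{\alpha-1}$-Lipschitz. The other partial derivatives are bounded by $d^{-\alpha}$ and are $Cd^{1-\alpha}$-Lipschitz. So $\phi$ is admissible up to a constant. On $\mathbb S$ we have $|G|\le1$ and $\partial_p\phi=\tau^\alpha\sin G$. Thus (11) gives $\mathsf E\Lambda\gtrsim Nd^{-\alpha^2/(1+\alpha)}$.

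For the local case $\alpha=1/2$, let $\ell=\lfloor(\ln\nu)/10\rfloor$. Take $n=\lfloor\ln(2p)/(10\ell)\rfloor$ blocks of each size $2^j$, $1\le j\le\ell$. Then $2^{n\ell+6+\ell}\le p$ and $n2^\ell\le N$. Distribute each level as in (11), and let $\phi_i=\sum_j2^{-j/2}G^{(j)}_i$, where $G^{(j)}_i$ is the level $j$ function given to $i$. This is admissible up to a constant, because
$$\sum_j2^{-j/2}\min(2,2^{j+5}t)\lesssim\sqrt t.$$
Adding (11) over the levels gives $\mathsf E\Lambda_\theta\gtrsim\ell\sqrt{Nn}\asymp\Psi(1/2)$. ∎

## 4 Hidden variable model and the Lasso

In the hidden covariate model of [4, Section 5], the $Y_i$ are independent. Up to a nonrandom term, the negative log-likelihood of $Y_i$ is
$$f_i(u)=-\ln\int g_i(x_i(z)^\top u)\,k_i(z,Y_i)\,\mu_i(dz).$$

**Theorem 4.1.** *Suppose $\|x_i(z)\|_\infty\le M$, and $(\ln g_i)'$ is bounded by $c_1$ and is $c_2$-Lipschitz. Then the upper bounds of Theorems 3.1 and 3.2 hold with*
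$$k=p,\qquad a=c_1M,\qquad b=(c_1^2+c_2)M^2.$$
*If also $\sup\ln g_i-\inf\ln g_i\le c_0$ for all $i$, then with probability at least $1-q$,*
$$\sup_{u\in\mathbb R^p\setminus\{\theta\}}\frac{|X(u)|}{\|u-\theta\|_1}\lesssim\sqrt{N(a^2+c_0b)\ln(2p/q)}.\tag{14}$$

Assumption 2 of [4] implies all these conditions. So under the hypotheses of [4, Theorem 5.1], the dependence on the radius can be removed entirely. The first assertion also allows $g_i=\exp$, the case used in the example that follows that theorem.

The Lasso error bounds of [4, Theorem 4.1 and Proposition 5.2] are proportional to a number $M_q$ that bounds the local coefficient with probability $1-q$. They therefore hold with $M_q$ taken from Theorem 3.1, Corollary 3.3 or (14). Our lower bounds concern the coefficients themselves, and we make no claim of optimality for the resulting estimation error.

### 4.1 Proof of Theorem 4.1

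Let $\mathsf E_u$ denote expectation under the law of $z$ proportional to the integrand. Then
$$\partial_hf_i(u)=-\mathsf E_u[(\ln g_i)'(x_i^\top u)\,x_{ih}].$$
The quantity in brackets is bounded by $a$ and is $c_2M^2$-Lipschitz in $u$. For a fixed function $\psi$ with $|\psi|\le a$, the derivative $\partial_l\mathsf E_u\psi$ is a covariance of two variables bounded by $a$, so it is at most $a^2$ in absolute value. This verifies Assumption 1.

For (14), let $A=a\sqrt N$, $B=b\sqrt N$ and $S=c_0\sqrt N$. Follow Section 3.2 with the radii $r=2^jA/B$, $j\in\mathbb Z$. As there, the radii with $j\le0$ contribute at most $CA\sqrt{H(1)}$.

For $j\ge1$, the map $\Phi_r$ is bounded on $\mathbb B$ by $\sigma_r=A\wedge(S/r)$. Proposition 2.2 with $m=\lceil Br/\sigma_r\rceil$ gives
$$\mathsf EW_r\lesssim\sigma_r\sqrt{mH(1)}\le\sqrt{(A^2+BS)H(1)}.$$
Since $\sigma_r\le\sqrt{AS/r}=\sqrt{2^{-j}BS}$, inequality (3) gives $\sum_{j\ge1}\mathsf E(W_r-\mathsf EW_r)^+\lesssim\sqrt{BS}$. Hence $\mathsf E\sup_rW_r\lesssim\sqrt{(A^2+BS)H(1)}$, and (14) follows as in Section 3.1. ∎

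## Appendix: miscellaneous proofs

*Proof of Lemma 2.4.* Integration along a segment gives
$$\Big\|\Phi(x+w)-\Phi(x)-\sum_hw_h\partial_h\Phi(x)\Big\|_2\le B\|w\|_1^{1+\alpha}.$$
Add the $W_l$ one at a time. The linear terms have mean zero, which proves (a).

For (b), apply (a) with $W_l=(V_l-\mathsf EV_1)/n$. The bias is then at most $4Bn^{-\alpha}$. The $n$ martingale differences of $\Phi(\bar V_n)$ are orthogonal and have norms at most $2A'/n$, so the variance is at most $4A'^2/n$. ∎

*Proof of Lemma 3.5.* For $t>0$, let $\Phi(u)=[f(u+t\mathbf e_h)-f(u)]/t$. Then $\|\Phi-\partial_hf\|_2\le Bt^\alpha$, $\|\partial_l\Phi\|_2\le Bt^{\alpha-1}$, and $\Phi$ is $(2B/t,\alpha)$-smooth. By Lemma 2.4(b), the root mean square error of $\partial_hf(\bar V_n)$ is at most
$$2Bt^\alpha+2Bt^{\alpha-1}n^{-1/2}+8Bn^{-\alpha}/t.$$
Take $t=n^{-\alpha/(1+\alpha)}$, which is at least $n^{-1/2}$. ∎

*Proof of Lemma 3.6.* Let $m_s=32d_s$ and $M=\max_sm_s$. Label $M2^n\le p/2$ of the first $p-1$ coordinates by pairs $(l,z)\in\mathbb Z_M\times\{\pm1\}^n$. Define $P_s:\mathbb R^p\to\mathbb R^{m_s}$ by
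$$P_s\mathbf e_{(l,z)}=z_s\mathbf e_{l\bmod m_s},$$
and let it vanish on the other basis vectors.

For any $w_s\in[-1,1]^{m_s}$, $s\le n$, there is $u\in\mathbb S$ with $P_su=w_s/m_s$ for all $s$. Indeed, let $u$ be the law of $(l,z)$, where $l$ is uniform and, given $l$, the $z_s$ are independent signs with means $(w_s)_{l\bmod m_s}$. We may therefore treat each block separately, and we drop the index $s$.

(a) Let $Q$ be an $m\times d$ matrix of independent signs. Khintchine's inequality gives $\mathsf E\|Qc\|_1/m\ge1/\sqrt2$ for Euclidean unit vectors $c$. By symmetrization and scalar contraction,
$$\mathsf E\inf_{\|c\|_2=1}\frac{\|Qc\|_1}m\ge\frac1{\sqrt2}-2\sqrt{\frac dm}>\frac13.$$
Fix $Q$ for which the infimum exceeds $1/3$. The convex set $Q^\top[-1,1]^m/m$ has support function $\|Qc\|_1/m$. It therefore contains the Euclidean ball of radius $1/3$, and hence the required cube. Take $x_t^\top u=(Q^\top Pu)_t+u_p$.

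(b) We use a code, as Feldman [5] does for nonsmooth losses. By Hoeffding's inequality, at most a fraction $e^{-m/8}<2^{-d}$ of $\{\pm1\}^m$ has inner product above $m/2$ with a given sign vector. Greedy selection gives $c:\{\pm1\}^d\to\{\pm1\}^m$ with $\langle c(\sigma),c(\sigma')\rangle\le m/2$ for $\sigma\ne\sigma'$. Put
$$G_t(u)=\frac1{2m}\ln\frac{\sum_{\sigma:\sigma_t=1}\exp(m\langle c(\sigma),Pu\rangle)}{\sum_{\sigma:\sigma_t=-1}\exp(m\langle c(\sigma),Pu\rangle)}.$$
Then $G_t(0)=0$. The first and second partial derivatives of the logarithm of either sum are means and covariances of variables bounded by $m$. So $|\partial_hG_t|\le1$ and $|\partial_h\partial_lG_t|\le m$. If $Pu=c(\sigma)/m$, then for every $t$,
$$\sigma_tG_t(u)\ge\frac{m/2-d\ln2}{2m}\ge\frac15.\qquad∎$$
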